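\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\bmoh}{\mathrm{bmo}^{1/2}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The optimal smallness condition for quadratic BSDE systems]{Systems of quadratic backward stochastic differential equations: the optimal smallness condition and the BMO threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

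\begin{abstract}
We determine the optimal constant in Tevzadze's small-data theorem for systems of quadratic backward stochastic differential equations (BSDEs) whose generator does not depend on $y$. Suppose that $f(t,0)=0$ and $|f(t,z)-f(t,z')|\le\frac\gamma2(|z|+|z'|)|z-z'|$. There is exactly one solution with $\gamma\|Y\|_\infty\le1$ whenever $\gamma\|\xi\|_\infty<m_*$, where $m_*=0.9109\ldots$ is the root of an explicit equation. For systems of two or more equations, neither $m_*$ nor $1$ can be increased. We also solve the corresponding linear problem: the stochastic exponential of a matrix-valued martingale satisfies a reverse H\"older inequality if the squared BMO norm is less than $\log4$, and this value is optimal. The positive results follow from weighted a priori estimates and a continuation argument, and the counterexamples are built from the same weights.
\end{abstract}

\maketitle

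\section{Introduction}
Consider the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Z_s)\,ds-\int_t^TZ_s\,dB_s,\quad 0\le t\le T,
\end{equation}
where $Y$ takes values in $\R^n$ and $B$ is a $d$-dimensional Brownian motion. For Lipschitz generators it was solved by Pardoux and Peng \cite{PP}. For $n=1$, Kobylanski \cite{Kob} treated generators of quadratic growth and bounded terminal values, and Peng \cite{Pen} listed the case $n\ge2$ among the main open problems of the theory. It is now known that both existence and uniqueness can fail for quadratic systems with bounded data. Frei and dos Reis \cite{FR} gave a system without a solution, and Wang \cite{Wang} recently found several bounded solutions for the Nash system of a two-player game. Results for large data therefore rely on a special structure of the generator, as in \cite{HT,XZ,JZ,Jac,FHT}.\\

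In the absence of such a structure, the basic result is the theorem of Tevzadze \cite{Tev}: if $\|\xi\|_\infty$ is small enough, the equation has a solution, which is unique among small solutions. Smallness conditions were studied further by Frei \cite{Fre}, Kramkov and Pulido \cite{KP}, Jamneshan et al.\ \cite{JKL} and Harter and Richou \cite{HR}. These conditions are obtained from contraction or stability estimates, and to our knowledge the largest admissible size of the data has not been identified. For martingales on manifolds and for harmonic maps the corresponding question has a sharp answer, namely the hemisphere condition of J\"ager and Kaul \cite{JK} and Kendall \cite{Ken}. That answer depends on the geometry and does not apply to a general generator.\\

The same question arises for linear equations. Following Hu et al.\ \cite{HIM} and Briand and Elie \cite{BE}, one compares two solutions of \eqref{bsde} through a linear BSDE whose coefficient $A$ generates a BMO martingale. If $n=1$, the stochastic exponential of this martingale satisfies a reverse H\"older inequality whatever its norm, see Kazamaki \cite{Kaz}. If $n\ge2$, this remains true for small norms \cite{DT,HR} but fails in general, by examples of \'Emery \cite{Eme} and of Jackson and \v Zitkovi\'c \cite{JZ}. Jackson \cite{Jac} showed that the inequality corresponds to well-posedness of the linear BSDE. An elementary energy estimate gives uniqueness when $\|A\|_{\bmo}^2<1/2$, while in \'Emery's example $\|A\|_{\bmo}^2=\pi^2/4$.\\

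Our purpose is to find both thresholds exactly. Assume that $f(t,0)=0$ and
$$|f(t,z)-f(t,z')|\le\frac\gamma2\,(|z|+|z'|)\,|z-z'|,$$
and let $m_*=0.9109\ldots$ be the unique number in $(1/2,1)$ such that
\begin{equation}\label{mstar}
\int_{1/2}^{m_*}\frac{re^{-r}}{1-r}\,dr=e^{-1/2}.
\end{equation}
We prove that for $\gamma\|\xi\|_\infty<m_*$ the equation \eqref{bsde} has exactly one solution with $\gamma\|Y\|_\infty\le1$, and that this solution is a Lipschitz function of $\xi$ (Theorem \ref{main}). For every $n\ge2$ and $d\ge1$, the statement becomes false if either $m_*$ or $1$ is increased. For $n\ge4$, the constant $m_*$ is optimal even among deterministic generators that depend on $z$ only (Theorem \ref{sharp}). For linear systems, the threshold for $\|A\|^2_{\bmo}$ is $\log4$ (Theorems \ref{lin} and \ref{sharplin}). We do not decide the two cases of equality, and we do not treat generators depending on $y$.\\

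The method is to multiply a high power of the difference of two solutions by a scalar weight, which takes the place of the Girsanov transformation. Weighted distances go back to \cite{JK,Ken}, and the deformation of the terminal value is used for martingales on manifolds by Picard \cite{Pic}. The condition $\gamma\|Y\|_\infty\le1$ is the analogue of a classical condition for elliptic systems, see Hildebrandt and Widman \cite{HW}. The new points are the exact differential inequality that a weight must satisfy, its two explicit solutions, and the processes which nearly attain equality in it.\\

Section 2 fixes the setting and describes the function behind $m_*$. Section 3 introduces weights, derives the a priori estimates and treats the linear problem. Existence and uniqueness for \eqref{bsde} are proved in Section 4. Section 5 contains the examples showing that the constants are optimal.

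\section{Preliminary}
\subsection{Spaces of processes}
We fix $T>0$ and work in the augmented filtration of $B$. We write $\E_\tau$ for the conditional expectation at a stopping time $\tau\le T$. Processes and generators are progressively measurable. The spaces $\R^n$ and $\R^{n\times d}$ carry their Euclidean norms, and linear maps between them carry the operator norm. The essential supremum of a random variable or of a process is denoted by $\|\cdot\|_\infty$. The Banach spaces $\bmo$ and $\bmoh$ are defined by the norms
$$\|Z\|_{\bmo}^2:=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z_s|^2ds\Big\|_\infty,\qquad
\|h\|_{\bmoh}:=\sup_\tau\Big\|\E_\tau\int_\tau^T|h_s|\,ds\Big\|_\infty.$$
By the Cauchy--Schwarz inequality, $\|\,|Z||Z'|\,\|_{\bmoh}\le\|Z\|_{\bmo}\|Z'\|_{\bmo}$.

Let $X$ be a bounded It\^o process whose drift is at least $j-h$, where $j\ge0$ and $0\le h\in\bmoh$. Localization and monotone and dominated convergence give
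\begin{equation}\label{loc}
X_\tau+\E_\tau\int_\tau^Tj_s\,ds\le\E_\tau\Big[X_T+\int_\tau^Th_s\,ds\Big].
\end{equation}

\subsection{The formulation of quadratic systems}
\begin{assumption}\label{ass}
The generator $f:[0,T]\times\Omega\times\R^{n\times d}\to\R^n$ satisfies, for some $\gamma>0$ and all $(t,\omega,z,z')$:\\
\noindent{\rm(\textbf{H0})} $f(t,0)=0$;\\
\noindent{\rm(\textbf{Hq})} $|f(t,z)-f(t,z')|\le\frac\gamma2(|z|+|z'|)|z-z'|$.\\
The set of these generators is denoted by $\Q(\gamma)$.
\end{assumption}

These conditions imply $|f(t,z)|\le\frac\gamma2|z|^2$. By integration along segments, (Hq) holds if $f$ is locally Lipschitz in $z$ and $|D_zf|\le\gamma|z|$ almost everywhere.

\begin{definition}
A solution of \eqref{bsde} is a pair $(Y,Z)$ satisfying the equation, with $Y$ continuous and $\int_0^T|Z_s|^2ds<\infty$ a.s. It is called small if $\gamma\|Y\|_\infty\le1$.
\end{definition}

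\begin{remark}\label{scal}
If $(Y,Z)$ is a solution for $f\in\Q(\gamma)$ and $c>0$, then $(cY,cZ)$ is a solution for $cf(t,z/c)\in\Q(\gamma/c)$. Hence the value of $\gamma$ can be chosen freely in the proofs.
\end{remark}

Let $\gamma=1$, and let $\varphi$ be a nondecreasing $C^2$ function with $\varphi'(0)=0$, so that $y\mapsto\varphi(|y|)$ is $C^2$. For a solution $(Y,Z)$, put $r=|Y|$ and define $\vartheta\in[0,1]$ by $|Z^\top Y|^2=\vartheta r^2|Z|^2$. By It\^o's formula, the drift of $\varphi(|Y|)$ is at least
\begin{equation}\label{rad}
\frac12|Z|^2\Big(\vartheta\varphi''(r)+(1-\vartheta)\frac{\varphi'(r)}r-\varphi'(r)\Big),
\end{equation}
where the bracket is read as $\varphi''(0)$ when $r=0$.

\begin{lemma}\label{maxp}
Every small solution satisfies $\|Y\|_\infty\le\|\xi\|_\infty$.
\end{lemma}
\noindent\textbf{Proof:} Take $\gamma=1$ and $\varphi(r)=e^r-r$. On $(0,1]$ we have $\varphi''\ge\varphi'$ and $\varphi'/r\ge\varphi'$, so \eqref{rad} is nonnegative. Apply \eqref{loc} to $\varphi(|Y|)$. \hfill$\square$

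\subsection{The extremal function}
Define $G$ on $[0,1)$ by
$$G(r):=(1-r)e^r\ \text{ if }r\le\tfrac12,\qquad
G(r):=\frac e2\Big(e^{-1/2}-\int_{1/2}^r\frac{xe^{-x}}{1-x}\,dx\Big)\ \text{ if }r\ge\tfrac12.$$
At $r=1/2$, both expressions give $(G,G',G'')=\frac12e^{1/2}(1,-1,-3)$. Thus $G$ is $C^2$ and decreasing, and $G'(0)=0$. It tends to $-\infty$ as $r\to1$, and its only zero is $m_*$. On $[0,m_*)$ we set
$$q:=-\frac{G'}G,\qquad \kappa:=\frac qr-q\quad(\kappa(0):=1),\qquad \Delta:=q(1-q)\mathbf 1_{\{r\le1/2\}}.$$

\begin{lemma}\label{ode}
On $[0,1/2]$ we have $q=r/(1-r)$ and $\kappa=1$. On $(0,m_*)$ we have $\kappa\ge1$, $\Delta\ge0$ and
\begin{equation}\label{qeq}
q'=\frac qr+\Big(1+\frac1\kappa\Big)q^2+\Delta.
\end{equation}
\end{lemma}
\noindent\textbf{Proof:} For $r\le1/2$, differentiation gives $q=r/(1-r)\le1$. Hence $q/r=1+q$ and $q'=(1+q)^2$, from which the claims follow.

For $r\ge1/2$, put $J=2G/e$. Then $q=re^{-r}/((1-r)J)$ and $\kappa=e^{-r}/J$. Since $J(1/2)=e^{-1/2}$ and $J'\le-e^{-r}$, we have $J\le e^{-r}$, that is, $\kappa\ge1$. Finally,
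$$\frac{q'}q=\frac1r+\frac r{1-r}+q=\frac1r+\frac q\kappa+q,$$
which is \eqref{qeq}. \hfill$\square$

\section{Weights and estimates for systems with unbounded Lipschitz coefficients}
Throughout this section, $a$ is a nonnegative process with $\int_0^Ta_s^2ds<\infty$ a.s. We study the equation
\begin{equation}\label{lbsde}
U_t=\zeta+\int_t^T\big(g(s,V_s)+h_s\big)ds-\int_t^TV_s\,dB_s,
\end{equation}
where $\zeta$ is bounded, $h\in\bmoh$ and
\begin{equation}\label{lip}
g(t,0)=0,\qquad|g(t,v)-g(t,v')|\le a_t|v-v'|.
\end{equation}

\subsection{A priori estimates}
\begin{definition}\label{weight}
A real It\^o process $\Phi$, with $d\Phi=b\,dt+\psi\cdot dB$, is a weight for $a$ with constants $K,\eps>0$ if $|\Phi|\le K$ and, for some process $\kappa\ge1$,
\begin{equation}\label{wineq}
2b\ge\kappa a^2+\Big(1+\frac1\kappa\Big)|\psi|^2+\eps\,(a^2+|\psi|^2).
\end{equation}
\end{definition}

If such a weight exists, then \eqref{loc} gives $\|a\|_{\bmo}^2\le4K/\eps$.

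\begin{proposition}\label{apriori}
Suppose that $a$ has a weight with constants $K,\eps$, and set $p=3+2/\eps$. Let $U$ be a bounded process with $dU=-H\,dt+V\,dB$, where $|H|\le a|V|+|h|$ and $h\in\bmoh$. Then
\begin{equation}\label{lp}
|U_\tau|^p\le e^{2pK}\,\E_\tau\Big[|U_T|^p+p\int_\tau^T|U_s|^{p-1}|h_s|\,ds\Big],
\end{equation}
and there is $C=C(K,\eps)\ge1$ such that
\begin{equation}\label{linf}
\|U\|_\infty+\|V\|_{\bmo}\le C\big(\|U_T\|_\infty+\|h\|_{\bmoh}\big).
\end{equation}
\end{proposition}
\noindent\textbf{Proof:} Apply It\^o's formula to $X=|U|^pe^{p\Phi}$. Since $p>2$, its drift vanishes on $\{U=0\}$. On $\{U\ne0\}$, put $\mathbf e=U/|U|$ and split
$$V=|U|\,(\mathbf e\,\sigma^\top+L),\qquad\sigma\in\R^d,\quad\mathbf e^\top L=0.$$
To linearize the term $a|V|$, choose $(\alpha,N)$ proportional to $(\sigma,L)$ with $|\alpha|^2+|N|^2\le a^2$ and $a|V|=|U|(\alpha\cdot\sigma+N\cdot L)$. The drift of $X$ is then at least $pXR-pe^{p\Phi}|U|^{p-1}|h|$, where
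\begin{align*}
R&=-\alpha\cdot\sigma-N\cdot L+\frac12|L|^2+\frac{p-1}2|\sigma|^2+b+\frac p2|\psi|^2+p\,\sigma\cdot\psi\\
&=\Big(\frac12|L|^2-N\cdot L\Big)+\Big(\frac{p-1}2|\sigma+\psi|^2+(\sigma+\psi)\cdot(\psi-\alpha)\Big)+\alpha\cdot\psi-\frac12|\psi|^2+b.
\end{align*}
Completing the two squares, we obtain
$$2R\ge2b-|N|^2+2\alpha\cdot\psi-|\psi|^2-\frac{|\psi-\alpha|^2}{p-1}.$$
Because $\kappa\ge1$,
$$|N|^2-2\alpha\cdot\psi\le\kappa|N|^2+\kappa|\alpha|^2+\frac{|\psi|^2}\kappa\le\kappa a^2+\frac{|\psi|^2}\kappa.$$
Moreover, $|\psi-\alpha|^2/(p-1)\le\eps(a^2+|\psi|^2)$. So $R\ge0$ by \eqref{wineq}, and \eqref{lp} follows from \eqref{loc}.

Taking suprema in \eqref{lp} and using $\|U_T\|_\infty\le\|U\|_\infty$, we get
$$\|U\|_\infty\le e^{2pK}\big(\|U_T\|_\infty+p\|h\|_{\bmoh}\big).$$
The drift of $|U|^2$ is at least $\frac12|V|^2-2\|U\|_\infty^2a^2-2\|U\|_\infty|h|$. Hence, by \eqref{loc},
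$$\tfrac12\|V\|_{\bmo}^2\le\|U\|_\infty^2\big(1+2\|a\|_{\bmo}^2\big)+2\|U\|_\infty\|h\|_{\bmoh}.$$
These two bounds give \eqref{linf}. \hfill$\square$

\begin{proposition}\label{solv}
Suppose that $a$ has a weight and that \eqref{lip} holds. Then \eqref{lbsde} has a unique solution with $U$ bounded, and $V\in\bmo$. With the constant $C$ of \eqref{linf}, the solutions for the data $(\zeta,h)$ and $(\zeta',h')$ satisfy
\begin{equation}\label{stab}
\|U-U'\|_\infty+\|V-V'\|_{\bmo}\le C\big(\|\zeta-\zeta'\|_\infty+\|h-h'\|_{\bmoh}\big).
\end{equation}
\end{proposition}
\noindent\textbf{Proof:} Apply Proposition \ref{apriori} to $U$ and to $U-U'$. This gives $V\in\bmo$, the estimate \eqref{stab} and uniqueness, for each of the generators $\theta g$, $0\le\theta\le1$.

For $\theta=0$, a solution is given by $U_t=\E_t[\zeta+\int_t^Th_sds]$ and martingale representation. Suppose that the equation with $\theta g$ is solvable for all data, and let $\theta'\in[0,1-\theta]$ satisfy $\theta'C\|a\|_{\bmo}\le1/2$. To $V\in\bmo$ associate the second component of the solution with generator $\theta g$ and data $(\zeta,h+\theta'g(\cdot,V))$. By \eqref{stab}, this map is a contraction of $\bmo$. Its fixed point solves the equation with $(\theta+\theta')g$. We reach $\theta=1$ in finitely many steps. \hfill$\square$

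\subsection{The BMO threshold}
Let $A$ be a process of linear maps from $\R^{n\times d}$ to $\R^n$. We write $Av=\sum_{k=1}^dA^kv_k$, where $A^k\in\R^{n\times n}$ and $v_k$ is the $k$-th column of $v$. Its stochastic exponential started at $\tau$ is the solution of
$$dS^\tau_t=S_t^\tau\sum_{k=1}^dA^k_t\,dB^k_t,\qquad S^\tau_\tau=I.$$
If $dU=-AV\,dt+V\,dB$, then $S^\tau U$ is a local martingale after $\tau$, by It\^o's formula.

\begin{theorem}\label{lin}
Suppose that $\|a\|_{\bmo}^2<\log4$. Then $a$ has a weight whose constants depend only on $\|a\|_{\bmo}$, so the conclusions of Proposition \ref{solv} hold. If $|A|\le a$, then $S^0$ is a martingale, and there are $p'>1$ and $C'<\infty$ such that
$$\E_\tau|S^\tau_T|^{p'}\le C'\quad\text{for all stopping times }\tau.$$
\end{theorem}
\noindent\textbf{Proof:} Choose $\lambda>1$ and $x_0>0$ with $x_0+\lambda^2\|a\|_{\bmo}^2\le\log4$. The process
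$$x_t:=x_0+\lambda^2\,\E_t\int_t^Ta_s^2ds$$
takes values in $[x_0,\log4]$, and $dx=-\lambda^2a^2dt+\varsigma\cdot dB$ for some $\varsigma$. Put
$$\Phi:=-\log(1-e^{-x/2}),\qquad\tilde\kappa:=(e^{x/2}-1)^{-1}.$$
Both processes are bounded, and $\tilde\kappa\ge1$ because $x\le\log4$. As a function of $x$, $\Phi$ has the derivatives $-\tilde\kappa/2$ and $(\tilde\kappa^2+\tilde\kappa)/4$. Therefore $\psi=-\tilde\kappa\varsigma/2$ and
$$2b=\lambda^2\tilde\kappa a^2+\Big(1+\frac1{\tilde\kappa}\Big)|\psi|^2.$$
With $\kappa=\lambda\tilde\kappa$, this gives
$$2b-\kappa a^2-\Big(1+\frac1\kappa\Big)|\psi|^2=\lambda(\lambda-1)\tilde\kappa a^2+\frac{1-1/\lambda}{\tilde\kappa}|\psi|^2,$$
so \eqref{wineq} holds for some $\eps>0$.

Let $p'$ be conjugate to the exponent $p$ of Proposition \ref{apriori}. Fix $\tau$ and a unit vector $\mathbf e$, and set
$$\tau_j=\inf\{t\ge\tau:|S^\tau_t|\ge j\}\wedge T,\qquad M=(S^\tau_{\tau_j})^\top\mathbf e.$$
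Solve \eqref{lbsde} with $g(t,v)=\mathbf 1_{\{t\le\tau_j\}}A_tv$, $h=0$ and $\zeta=|M|^{p'-2}M$. Then $U_{\tau_j}=\zeta$, and $S^\tau U$ is a bounded martingale on $[\tau,\tau_j]$. By \eqref{lp},
$$\E_\tau|M|^{p'}=\mathbf e\cdot U_\tau\le e^{2K}\big(\E_\tau|M|^{p'}\big)^{1/p}.$$
Hence $\E_\tau|M|^{p'}\le e^{2Kp'}$, uniformly in $j$ and $\mathbf e$. The martingale property follows from uniform integrability, and the stated inequality from Fatou's lemma. \hfill$\square$

\begin{corollary}\label{bmouniq}
Let $f\in\Q(\gamma)$ and let $\xi$ be square integrable. Then \eqref{bsde} has at most one solution with $\gamma^2\|Z\|_{\bmo}^2<\log4$.
\end{corollary}
\noindent\textbf{Proof:} For two such solutions, $Y_t-Y'_t=\E_t\int_t^T(f(s,Z_s)-f(s,Z'_s))ds$ is bounded. The process $a=\frac\gamma2(|Z|+|Z'|)$ has a weight by Theorem \ref{lin}. Apply Proposition \ref{apriori} to $Y-Y'$, with $h=0$. \hfill$\square$

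\section{Existence and uniqueness of small solutions}
We first attach a weight to a single solution and use it to solve the equation for nearby terminal values. We then join an arbitrary terminal value to zero. In the next two statements, $f\in\Q(1)$ and $m\in(0,m_*)$ is fixed.

\begin{lemma}\label{nlweight}
There are $\eta,K,\eps>0$, depending only on $m$, with the following property. If $(Y,Z)$ solves \eqref{bsde} and $\|Y\|_\infty\le m$, then $a=(1+\eta)|Z|$ has a weight with constants $K,\eps$.
\end{lemma}
\noindent\textbf{Proof:} Choose $\lambda>1$ with $\lambda m<m_*$, and put $\eta=(\lambda-1)/2$ and
$$\Phi:=-\log G(\lambda|Y|).$$
This process is bounded in terms of $m$. By Remark \ref{scal}, $(\lambda Y,\lambda Z)$ is a solution for a generator in $\Q(1/\lambda)\subset\Q(1)$. So \eqref{rad} applies to it, with $\varphi'=q$ and $r=\lambda|Y|$. We have $|\psi|^2=\lambda^2\vartheta q^2|Z|^2$, and Lemma \ref{ode} yields
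$$2b\ge\lambda^2|Z|^2\Big(\kappa+\vartheta\Big(q'-\frac qr\Big)\Big)\ge\kappa\lambda^2|Z|^2+\Big(1+\frac1\kappa\Big)|\psi|^2.$$
The resulting inequality also holds where $Y=0$, since there $\psi=0$, $\kappa=1$ and $2b=\lambda^2|Z|^2$. Now
$$\kappa\lambda^2|Z|^2\ge\kappa a^2+\big(\lambda^2-(1+\eta)^2\big)|Z|^2.$$
As $q$ is bounded on $[0,\lambda m]$, the last term is at least $\eps(a^2+|\psi|^2)$ for some $\eps=\eps(m)>0$. \hfill$\square$

\begin{proposition}\label{local}
There are $\rho,\delta,C>0$, depending only on $m$, with the following property. Let $(Y,Z)$ be a solution with terminal value $\xi$ and $\|Y\|_\infty\le m$. Let $\|\xi'\|_\infty\le m$ and $\|\xi'-\xi\|_\infty\le\delta$. Then there is exactly one solution $(Y',Z')$ with terminal value $\xi'$ such that $Y'$ is bounded and $\|Z'-Z\|_{\bmo}\le\rho$. It satisfies $\|Y'\|_\infty\le m$ and
\begin{equation}\label{locest}
\|Y'-Y\|_\infty+\|Z'-Z\|_{\bmo}\le2C\|\xi'-\xi\|_\infty.
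\end{equation}
\end{proposition}
\noindent\textbf{Proof:} Take $\eta$ from Lemma \ref{nlweight}, and let $\pi_t$ be the projection of $\R^{n\times d}$ onto the closed ball with center $0$ and radius $\eta|Z_t|$. We split $f(t,Z_t+v)-f(t,Z_t)=g(t,v)+\hat g(t,v)$, where
$$g(t,v):=f(t,Z_t+\pi_tv)-f(t,Z_t),\qquad\hat g(t,v):=f(t,Z_t+v)-f(t,Z_t+\pi_tv).$$
By (Hq), $g$ satisfies \eqref{lip} with $a=(1+\eta)|Z|$. Thus Proposition \ref{solv} applies, with a constant $C=C(m)$.

The function $\hat g$ vanishes on the ball. If $v$ or $v'$ lies outside the ball, then $|Z_t|\le(|v|+|v'|)/\eta$. In all cases, (Hq) therefore gives
$$|\hat g(t,v)-\hat g(t,v')|\le C_1(|v|+|v'|)|v-v'|,\qquad C_1:=\frac{2+\eta}\eta+\frac12.$$
Set $\rho=1/(4CC_1)$ and $\delta=\min(\rho,1-m)/(2C)$. For $\|V\|_{\bmo}\le\rho$, let $\Psi(V)$ be the second component of the solution of \eqref{lbsde} with $\zeta=\xi'-\xi$ and $h=\hat g(\cdot,V)$. By \eqref{stab},
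$$\|\Psi(V)\|_{\bmo}\le C\delta+CC_1\rho^2\le\rho,\qquad\|\Psi(V)-\Psi(V')\|_{\bmo}\le\tfrac12\|V-V'\|_{\bmo}.$$
So $\Psi$ has a unique fixed point in this ball. The fixed points are exactly the differences $V=Z'-Z$ for solutions $(Y',Z')$ as in the statement, which proves existence and uniqueness.

With $U=Y'-Y$, the estimate \eqref{stab} gives
$$\|U\|_\infty+\|V\|_{\bmo}\le C\|\xi'-\xi\|_\infty+\tfrac14\|V\|_{\bmo},$$
and \eqref{locest} follows. In particular, $\|Y'\|_\infty\le m+2C\delta\le1$. Lemma \ref{maxp} then improves this bound to $\|Y'\|_\infty\le m$. \hfill$\square$\\

We come to the main theorem.

\begin{theorem}\label{main}
Let $n,d\ge1$, $f\in\Q(\gamma)$ and $\gamma\|\xi\|_\infty<m_*$. Then \eqref{bsde} has exactly one small solution. It satisfies $\|Y\|_\infty\le\|\xi\|_\infty$ and $Z\in\bmo$. If $\gamma\|\xi\|_\infty$ and $\gamma\|\xi'\|_\infty$ are at most $m<m_*$, then the corresponding small solutions satisfy
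$$\|Y-Y'\|_\infty+\|Z-Z'\|_{\bmo}\le C_m\|\xi-\xi'\|_\infty,$$
where $C_m$ depends only on $m$.
\end{theorem}
\noindent\textbf{Proof:} We may assume that $\gamma=1$ and $\|\xi\|_\infty\le m<m_*$. Choose an integer $N\ge2m/\delta$ and put $\xi^j=j\xi/N$ for $0\le j\le N$.\\

\noindent\textbf{Step 1} (existence). Start from the solution $(Y^0,Z^0)=(0,0)$ with terminal value $\xi^0=0$. Proposition \ref{local} successively produces solutions $(Y^j,Z^j)$ with terminal values $\xi^j$ and $\|Y^j\|_\infty\le m$. The last one is a small solution of \eqref{bsde}. The bound on $Y$ is Lemma \ref{maxp}, and $Z\in\bmo$ by \eqref{locest}.\\

\noindent\textbf{Step 2} (uniqueness). Let $(\bar Y^N,\bar Z^N)$ be any small solution of \eqref{bsde}. By Lemma \ref{maxp}, $\|\bar Y^N\|_\infty\le m$. Apply Proposition \ref{local} in the opposite direction. We obtain solutions $(\bar Y^j,\bar Z^j)$ with terminal values $\xi^j$, for $j=N-1,\ldots,0$, such that
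$$\|\bar Y^j\|_\infty\le m,\qquad\|\bar Z^{j+1}-\bar Z^j\|_{\bmo}\le\rho.$$
Lemma \ref{maxp} forces $\bar Y^0=0$, and hence $\bar Z^0=0$. If $(\bar Y^j,\bar Z^j)=(Y^j,Z^j)$, then the uniqueness assertion of Proposition \ref{local} gives the same equality for $j+1$. By induction, it holds for $j=N$.\\

\noindent\textbf{Step 3} (stability). The segment from $\xi$ to $\xi'$ lies in the ball of radius $m$. Divide it into $N$ equal parts and add the estimates \eqref{locest}. By Step 2, the solution reached at the end is $(Y',Z')$. \hfill$\square$

\begin{remark}
The Nash system studied in \cite{Jac,Wang} has $n=2$, $d=1$ and $f^i(z)=\frac12z_i^2+z_1z_2$. Here $|Df(z)|\le|z_1+z_2|+\max_i|z_i|\le\sqrt5\,|z|$. It is shown in \cite{Wang} that uniqueness fails for some bounded $\xi$, and that $\max_i|\xi_i|\le M$ implies $\max_i|Y_i|\le M$ for every bounded solution. Theorem \ref{main} thus gives uniqueness among all bounded solutions when $\sqrt{10}\,M<m_*$, for instance when $M\le0.28$.
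\end{remark}

\section{Optimality of the constants}
We take $d=1$ and identify $\R^2$ with $\C$. The examples extend to larger $n$ and $d$: compose the generator with the orthogonal projection onto the relevant entries of $z$, and let the other components be zero. This preserves all the bounds.

\subsection{Two constructions}
Each example is driven by a real diffusion $r\ge0$, which is run fast enough to finish before $T$. Fix $N\ge1$ and put
\begin{equation}\label{speed}
k(t)=\Big\lceil\log\frac T{T-t}\Big\rceil,\qquad s_t=e^{N(k(t)+r_t)},\qquad du=s^2dt,\qquad dW=s\,dB,
\end{equation}
with $u_0=0$. Then $d\langle W\rangle=du$. The diffusion solves an equation $dr=c(r)\,dW+\mu(r)\,du$, whose coefficients are Lipschitz on a neighborhood of a compact interval $I\subset[0,\infty)$. It starts in $I$ and is stopped at the time $\tau$ when it reaches a specified endpoint, with $\tau=T$ if it never does. Beyond the other endpoint, $c$ vanishes and $\mu$ points towards $I$, so the process cannot leave $I$ on that side. Thus there is a strong solution with values in $I$.

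Suppose that $\frac12c^2\varphi''+\mu\varphi'$ has a positive lower bound on $I$ for some $\varphi\in C^2(I)$. Then $\E u_\tau<\infty$. Since $\int_0^Te^{2k(t)}dt=\infty$, it follows that $\tau<T$ a.s.

The formulas in the next lemma are understood on $[0,\tau]$. After $\tau$, the processes $D$ and $Y$ are kept constant, and $A,V,Z,F$ are set equal to zero.

\begin{lemma}\label{constr}
{\rm(a)} Let $\Gamma,\nu,\alpha,\beta$ be bounded real processes with
\begin{equation}\label{gam}
d\Gamma=\nu\,dW-\big(\alpha\nu+\tfrac12\beta^2\Gamma\big)du.
\end{equation}
Let $d\omega=-\beta\,dW+\alpha\beta\,du$, and put
$$D=\Gamma e^{i\omega},\qquad A=s(\alpha+i\beta),\qquad V=s(\nu-i\beta\Gamma)e^{i\omega}.$$
Then $dD=-AV\,dt+V\,dB$.

{\rm(b)} Suppose that
\begin{equation}\label{req}
dr=c\,dW+\frac12\Big(\frac{1-c^2}r-1\Big)du,\qquad d\theta=\frac{\bar c}r\,dW-\frac{c\bar c}{r^2}\,du,
\end{equation}
with real $c,\bar c$ and bounded coefficients. Put
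$$Y=re^{i\theta},\qquad Z=s(c+i\bar c)e^{i\theta},\qquad F=\frac{s^2}2\Big(1+\frac{c^2+\bar c^2-1}r\Big)e^{i\theta}.$$
Then $dY=-F\,dt+Z\,dB$.
\end{lemma}
\noindent\textbf{Proof:} By It\^o's formula,
$$e^{-i\omega}dD=(\nu-i\beta\Gamma)\,dW+(-\alpha\nu-\beta^2\Gamma+i\alpha\beta\Gamma-i\beta\nu)\,du,$$
and the last bracket equals $-(\alpha+i\beta)(\nu-i\beta\Gamma)$. Similarly,
$$e^{-i\theta}dY=dr+ir\,d\theta-\frac{\bar c^2}{2r}\,du+i\frac{c\bar c}r\,du,$$
which gives (b). \hfill$\square$

\subsection{The linear threshold}
\begin{theorem}\label{sharplin}
Let $n\ge2$, $d\ge1$ and $\ell>\log4$.

{\rm(i)} There is $A$ with $\|A\|_{\bmo}^2<\ell$ such that the equation $dD=-AV\,dt+V\,dB$, $D_T=0$, has a solution with $D$ bounded, $V\in\bmo$ and $D_0\ne0$. The stochastic exponential $S^0$ of $A$ is not a martingale.

{\rm(ii)} For the generator $f(z)=z^2/2$ on $\C$, which belongs to $\Q(1)$, there are two distinct solutions of \eqref{bsde} with the same square integrable terminal value and with $\|Z\|_{\bmo}^2<\ell$.
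\end{theorem}
\noindent\textbf{Proof:} Choose $r_1\in(1,\log4)$ so close to $\log4$ that $\kappa_1:=(e^{r_1/2}-1)^{-1}$ satisfies $\kappa_1\log4<\ell$. Note that $\kappa_1>1$. Let $c:\R\to[0,2]$ be Lipschitz, equal to $2$ on $(-\infty,r_1]$ and to $0$ on $[\log4,\infty)$. Solve
$$dr=c(r)\,dW-du,\qquad r_0=1,$$
on $I=[0,\log4]$, until the time $\tau$ at which $r=0$. Taking $\varphi(r)=-r$, we see that $\tau<T$. Since $r+u$ is a local martingale, we also have $\|s\mathbf 1_{[0,\tau]}\|_{\bmo}^2\le\log4$. Put
$$\Gamma=1-e^{-r/2},\qquad\nu=\frac c2e^{-r/2},\qquad\alpha=\frac c2,\qquad\beta^2=\frac{1-c^2/4}{e^{r/2}-1},$$
with $\beta=0$ for $r\le r_1$. The drift of $\Gamma$ with respect to $du$ is
$$-\tfrac12e^{-r/2}\big(1+c^2/4\big)=-\big(\alpha\nu+\tfrac12\beta^2\Gamma\big),$$
so Lemma \ref{constr}(a) applies. We have $\alpha^2+\beta^2\le\kappa_1$, whence $\|A\|_{\bmo}^2<\ell$. Moreover, $V\in\bmo$, $D$ is bounded, $D_0\ne0$ and $D_T=0$.

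If $S^0$ were a martingale, the local martingale $S^0D$ would be of class (D). This would give $D_0=\E[S^0_TD_T]=0$, a contradiction. This proves (i).

For (ii), let $Z^\pm=A\pm\delta V$, with $\delta>0$ so small that $\|Z^\pm\|^2_{\bmo}<\ell$. Define
$$Y^+_t=-\int_0^tf(Z^+_v)\,dv+\int_0^tZ_v^+dB_v,\qquad Y^-=Y^+-2\delta D.$$
Since $f(Z^+)-f(Z^-)=2\delta AV$, both pairs solve \eqref{bsde} with $\xi=Y^+_T$. This variable is square integrable by the energy inequalities for BMO martingales, see \cite{Kaz}. \hfill$\square$

\subsection{The quadratic threshold}
\begin{theorem}\label{sharp}
Let $n\ge2$, $d\ge1$ and $\gamma>0$.

{\rm(i)} For every $m>m_*$, there are $f\in\Q(\gamma)$ and $\xi$ with $\gamma\|\xi\|_\infty\le m$ such that \eqref{bsde} has a continuum of small solutions. If $n\ge4$, the generator can be chosen deterministic and independent of $t$.

{\rm(ii)} For every $m>1$, there is $f\in\Q(\gamma)$ such that \eqref{bsde} with $\xi=0$ has a nonzero solution with $\gamma\|Y\|_\infty\le m$.
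\end{theorem}
\noindent\textbf{Proof:} Let $0<\eps\le1/4$, and let $C_0$ denote absolute constants. For (i), we construct $f\in\Q(1+C_0\eps)$ and a continuum of solutions which are bounded by $m_*$ and have the same terminal value. It then suffices to choose $\eps$ with $(1+C_0\eps)m_*\le\min(m,1)$ and to use Remark \ref{scal}.\\

\noindent\textbf{Step 1} (the reference process). Let $c=0$ for $r\le\frac12-\eps$, let $c=(1-r)/r$ on $[\frac12,1)$, and interpolate affinely in between. Set
$$\bar c=\sqrt{1+\eps-c^2},\qquad w=c+i\bar c,\qquad I=[\tfrac12-\eps,m_*].$$
Solve \eqref{req} from $r_0=1/2$, $\theta_0=0$, until the time $\tau$ at which $r=m_*$. The drift of $r^2$ with respect to $du$ is $1-r\ge1-m_*$, so $\tau<T$. Lemma \ref{constr}(b) gives $dY=-F\,dt+Z\,dB$, where, before $\tau$,
$$Z=sw(r)e^{i\theta},\qquad|Z|=s\sqrt{1+\eps},\qquad F=\frac{s^2}2\Big(1+\frac\eps r\Big)e^{i\theta}.$$
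With $\Lambda:=1+4\eps\le2$, we have $|F|\le\Lambda|Z|^2/2$.\\

\noindent\textbf{Step 2} (a perturbation that vanishes at time $\tau$). On $I\setminus\{m_*\}$ define
$$\alpha=-\frac{qc}\kappa,\qquad\beta=\big(\kappa(1-\alpha^2)+c^2\Delta+\eps\big)^{1/2}.$$
For $r\ge1/2$ we have $qc=\kappa$, so that $\alpha=-1$ and $\beta^2=\eps$. We use these values at $m_*$ as well. For $r\le1/2$ we have $\kappa=1$, $|\alpha|\le1$ and $\Delta\le1-q\le4\eps$. Hence $\alpha$ and $\beta$ are Lipschitz on $I$, and $\alpha^2+\beta^2\le1+5\eps\le\Lambda^2$.

Using $G'=-qG$, $G''=(q^2-q')G$ and \eqref{qeq}, we find that the drift of $G(r)$ with respect to $du$ is
$$\frac{c^2}2G''+\frac12\Big(\frac{1-c^2}r-1\Big)G'=-\frac G2\Big(\kappa+\frac{c^2q^2}\kappa+c^2\Delta\Big)=-\alpha cG'-\frac12(\beta^2-\eps)G.$$
Therefore $\Gamma=G(r)e^{-\eps u/2}$ satisfies \eqref{gam} with $\nu=cG'(r)e^{-\eps u/2}$. Lemma \ref{constr}(a) provides processes $D,A,V$ with
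$$dD=-AV\,dt+V\,dB,\qquad D_0\ne0,\qquad D_T=0.$$
They satisfy $|A|\le\Lambda|Z|$, and $|V|/|Z|$ is bounded before $\tau$. Since $G(r)\le(m_*-r)\max_I|G'|$, we also have
\begin{equation}\label{inside}
|Y|+\delta|D|\le m_*\quad\text{for all small }\delta\ge0.
\end{equation}

\noindent\textbf{Step 3} (the generator for $n=2$). Choose a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on $[\eps,\infty)$ and satisfies $|x\chi'(x)|\le\eps$. Such a function exists because $1/x$ is not integrable at $0$. Put $f=0$ for $t\ge\tau$. For $t<\tau$, put $f_0(t,z)=F_t|z|^2/|Z_t|^2$ and
$$f(t,z)=f_0(t,z)+\chi\Big(\frac{|z-Z_t|}{|Z_t|}\Big)\big(F_t+A_t(z-Z_t)-f_0(t,z)\big).$$
Outside the ball $\{|z-Z_t|\le\eps|Z_t|\}$ we have $|D_zf|=|D_zf_0|\le\Lambda|z|$. On this ball, the last bracket is $5|Z_t|$-Lipschitz and vanishes at $Z_t$. The derivative $D_zf$ is a convex combination of $D_zf_0$ and $A_t$, plus the term containing $\chi'$. Consequently,
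$$|D_zf|\le\big(\Lambda(1+\eps)+5\eps\big)|Z_t|\le(1+C_0\eps)|z|.$$
Thus $f\in\Q(1+C_0\eps)$. For all small $\delta\ge0$, we have $f(t,Z_t+\delta V_t)=F_t+\delta A_tV_t$. So the distinct pairs $(Y+\delta D,Z+\delta V)$ solve \eqref{bsde} with $\xi=Y_T$. By \eqref{inside}, their first components are bounded by $m_*$.\\

\noindent\textbf{Step 4} (a deterministic generator for $n=4$). By \eqref{speed}, the value of $r_t$ can be read from $|Z_t|$. We use this to remove the randomness. The interval $I$ has length less than $1$. Hence there are $1$-periodic Lipschitz functions $P,Q:\R\to\C$, bounded by $\Lambda$, such that
$$P(r)=\frac{1+\eps/r}{w(r)\sqrt{1+\eps}},\qquad Q(r)=\frac{\alpha(r)+i\beta(r)}{\sqrt{1+\eps}}\qquad\text{on }I.$$
These functions do not depend on $N$. We may therefore choose $N$ in \eqref{speed} so large that their Lipschitz constants are at most $\eps N$. For $(z,v)\in\C^2$ with $z\ne0$, let
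$$\varrho(z)=\frac1N\log\frac{|z|}{\sqrt{1+\eps}},\qquad
f(z,v)=\Big(\frac12P(\varrho(z))\,|z|z,\ Q(\varrho(z))\,\chi\Big(\frac{|v|}{|z|}\Big)|z|v\Big),$$
and put $f(0,v)=0$. This function is locally Lipschitz, and almost everywhere
$$|D_zf^1|\le(\Lambda+\eps)|z|,\qquad D_vf^1=0,\qquad|D_vf^2|\le\Lambda(1+\eps)|z|,\qquad|D_zf^2|\le C_0\eps|z|.$$
The last bound uses that $|v|\le\eps|z|$ on the support of $f^2$. Hence $f\in\Q(1+C_0\eps)$.

Before $\tau$ we have $\varrho(Z_t)=k(t)+r_t$, and $k(t)$ is an integer. It follows that $f(Z_t,\delta V_t)=(F_t,\delta A_tV_t)$ for all small $\delta\ge0$. After $\tau$, both sides vanish. The processes $(Y,\delta D)$ are thus distinct solutions with terminal value $(Y_T,0)$, and they are bounded by $m_*$ because of \eqref{inside}. This proves (i).\\

\noindent\textbf{Step 5} (proof of (ii)). Take $\gamma=1$. Let $c:\R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,1]$ and to $0$ on $[m,\infty)$, and let $\bar c=\sqrt{1-c^2}$. For $r\le1$, the quotients by $r$ in Lemma \ref{constr}(b) are read as zero. Solve \eqref{req} on $I=[0,m]$ from $r_0=1$, until the time $\tau$ at which $r=0$. For $r\ge m$ the drift is negative, as required. The drift of $e^{-r}$ with respect to $du$ is
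$$\frac12e^{-r}\Big(1+c^2-\frac{1-c^2}r\Big),$$
which is continuous and positive on $I$. So $\tau<T$ and $Y_T=0$. Lemma \ref{constr}(b) shows that $(Y,Z)$ solves \eqref{bsde} with $\xi=0$ and
$$f(t,z)=\tfrac12\mathbf 1_{\{t<\tau\}}e^{i\theta_t}|z|^2\in\Q(1).$$
Finally, $|Y_0|=1$ and $\|Y\|_\infty\le m$. \hfill$\square$

\begin{remark}
Above $m_*$, the property that fails in Theorem \ref{sharp} is uniqueness. We make no claim about existence for $\gamma\|\xi\|_\infty\ge m_*$. We also do not know whether $m_*$ remains optimal for deterministic generators when $n=2$ or $n=3$.
\end{remark}

\end{document}
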